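\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\G}{{\bf G}}
\newcommand{\T}{{\bf T}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\KK}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
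\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Mbar}{\overline M}
\newcommand{\ke}{\varepsilon}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bff}{{\bf f}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\WmodG}{W/\!\!/\G}

\begin{document}

\title{Big $I$-functions of singular quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciocan-Fontanine and Kim conjectured that the big $I$-function of a nonsingular GIT quotient lies on Givental's cone, and proved this in the presence of a good torus action. We prove the statement with no torus action, and for quotients which may be singular. The one condition imposed on the l.c.i.\ singularities is that the obstruction theory of genus zero quasimaps be perfect. Under this condition we construct big quantum cohomology and a Givental cone on the ordinary cohomology of the quotient. A quadric with one node shows that the condition cannot be omitted.
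\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an affine variety with l.c.i.\ singularities, acted on by a reductive group $\G$ and by a commuting torus $\T$, which may be trivial. Fix a character $\theta$ such that $\G$ acts freely on the semistable locus, and write $X=\WmodG\subset\fX=[W/\G]$. For nonsingular $X$, Ciocan-Fontanine and Kim \cite{BigI} used quasimaps with markings of weight $\ke$ to define series $\JJ^{\theta,\ke}(\bt)$, where $\bt\in H^*_\T(\fX)$. The limiting member of this family is the big $I$-function $\II(\bt)$, which can be written in closed form. They conjectured that all these series, as well as their twists by convex bundles, lie on the Lagrangian cone \cite{Giv, CG} of the Gromov-Witten theory of $X$. Their main theorem establishes this when the fixed points and the $1$-dimensional orbits of $\T$ in $X$ are isolated.

The torus has since been removed in several cases. Zhou \cite{Zhou} proved quasimap wall-crossing in all genera, orbifolds included, for markings of weight one; this contains the untwisted case $\bt=0$. Wang \cite{Wang} proved the statement for the big $I$-function of complete intersections in toric stacks. When $\bt$ is a polynomial in divisor classes, one can also pass from the small $I$-function to the big one by differential operators \cite{Iritani, GivRec}. In all of these results the target is smooth, as it has to be for the usual definition of the cone.

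The aim of this paper is to remove the smoothness of $X$ along with the torus. Let $\cT^1$ be the first cohomology sheaf of the tangent complex of $\fX$; it is supported on the singular locus. We call $\fX$ {\em convex} if
\[ H^1(\PP^1,f^*\cT^1)=0\quad\text{for every quasimap } f:\PP^1\to\fX. \]
This says exactly that the standard obstruction theory of genus zero quasimaps is perfect. It is automatic for nonsingular $X$. It also holds for every complete intersection in $\PP^n$ and every Weierstrass fibration over $\PP^n$, however singular.

A singular $X$ has no Poincar\'e duality. However, convexity makes the evaluation map at {\em one} marking quasi-smooth, so that cohomology classes can be pushed forward along it. This suffices to define a quantum product on $H^*_\T(X)$, a $J$-function $J$, its descendant version $\cJ$, and a cone. (This part needs no GIT presentation. It applies, for instance, to all projective varieties with isolated l.c.i.\ singularities.) Our main result, Theorem \ref{main}, states that for convex $\fX$ and all $(\theta,\ke)$
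\[ \JJ^{\theta,\ke}(\bt)=\cJ\big(\mu^{\theta,\ke}(\bt)\big)=J\big(\KK(\bt,z)\big). \]
Here $\mu^{\theta,\ke}$ is an explicit truncation of $z\II-z$, and $\KK$ is a change of variables whose coefficients are polynomial in $z$. The first equality puts $\JJ^{\theta,\ke}$ on the cone. In the nonsingular case we obtain both conjectures of \cite{BigI} in full. The second equality has the shape of Woodward's formula \cite[Theorem 1.6]{Woodward} for gauged maps to smooth varieties; a relation with that formula was anticipated in \cite[Remark 5.1]{BigI}.

The proof is by localization on a space of quasimaps from scaled curves. These curves are taken from Woodward's work \cite{Woodward, GSW}, although we put a derived structure on their moduli. Localization shows that $\JJ^{\theta,\ke}$ and the points of the cone satisfy one and the same recursion. The idea of comparing two such recursions is due to Wang \cite{Wang}, who used different auxiliary spaces, modeled on those of \cite{CJR}.

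In the last section we give a finite test for convexity and a closed formula for $\II$. We also show that convexity cannot simply be dropped: for a suitable presentation of the nodal quadric threefold, the cone exists but the $I$-function does not come from any of its points.

\section{Weighted Quasimaps to Singular Quotients}

We work over $\CC$, and cohomology has rational coefficients.

\subsection{Stable quasimaps}\label{setup}

A morphism of derived Artin stacks, locally of finite presentation, is {\em quasi-smooth} if its tangent complex has amplitude in degrees $\le1$. From now on $W$ is any quasi-smooth affine derived scheme with an action of $\G\times\T$. It may be an l.c.i.\ variety, or the derived zero locus of any equivariant map between representations. Points, cohomology, semistability and properness always refer to classical truncations.

Fix a character $\theta_0$ such that $\G$ acts freely on $W^{ss}(\theta_0)$, and put
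\[ \fX=[W/\G],\qquad X=[W^{ss}(\theta_0)/\G]. \]
Then $X$ is projective over the affine quotient $X_{\mathrm{aff}}$. A stability condition $(\theta,\ke)$ consists of a positive rational multiple $\theta$ of $\theta_0$ and a rational number $0<\ke\le1$. As in \cite{BigI}, we also allow $\theta=0+$, $\theta=\infty$ and $\ke=0+$. Once the numerical data are fixed, these stand for sufficiently small or large values.

All curves are connected, nodal and of genus zero. A {\em quasimap} is a morphism $f:C\to\fX$ such that $f^{-1}(\fX\setminus X)$ consists of finitely many smooth points, the base points. Choose $m$ and sections $\sigma_0,\dots,\sigma_N$ of $L_{m\theta}$ which generate $\bigoplus_{l}H^0(\fX,L_{lm\theta})$ over the ring of invariants. They embed $X$ in $\PP^N\times X_{\mathrm{aff}}$, and the length of $f$ at $p$ is $\ell_\theta(p)=\frac1m\min_i\mathrm{ord}_pf^*\sigma_i$.

The curve carries smooth markings $x_i$ of weight $1$ and $y_j$ of weight $\ke$. For a smooth point $p$, let $w(p)$ be $\ell_\theta(p)$ plus the weights of the markings at $p$. For a subcurve $C'$, let $w(C')$ be $\deg f^*L_\theta|_{C'}$ plus the weights of the markings on $C'$. The quasimap is {\em $(\theta,\ke)$-stable} if
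\begin{align}
 w(p)&\le1 &&\text{for every smooth point } p,\label{length}\\
 w(C_v)+\#\{\text{nodes on }C_v\}&>2 &&\text{for every component } C_v.\label{ample}
\end{align}
We denote by $Q^{\theta,\ke}_{n|k}(\fX,\beta)$ the moduli stack of stable quasimaps of class $\beta$ with $n$ heavy and $k$ light markings. It is regarded as an open substack of the derived mapping stack from the universal curve over the smooth stack $\fM$ of marked curves to $\fX$ (see \cite{STV}). Its tangent complex relative to $\fM$ is $R\pi_*f^*\TT$, where $\TT$ is the tangent complex of $\fX$ and $\pi$ is the universal curve. For $\theta=\infty$ and $k=0$ it is the derived stack $\Mbar_{0,n}(X,\beta)$ of stable maps.

We will use the following extension property \cite[Lemma 4.3.2]{CKM}. A principal $\G$-bundle on the complement of a regular closed point of a surface extends uniquely over that point. Since $W$ is affine, so does a morphism to $\fX$.

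\subsection{Convexity}

Let $\cT^1$ be the cohomology sheaf of $\TT$ in degree $1$. It is the top one, so it commutes with pull-back, and for every line bundle $M$ on $C$
\begin{equation}\label{H2} H^2(C,f^*\TT\otimes M)=H^1(C,f^*\cT^1\otimes M),\qquad H^{>2}(C,f^*\TT\otimes M)=0. \end{equation}

\begin{Def}
The stack $\fX$ is {\em $\theta$-convex} if $H^1(\PP^1,f^*\cT^1)=0$ for every quasimap $f:\PP^1\to\fX$ with $\ell_\theta\le1$ at all points. It is {\em convex} if it is $(0+)$-convex.
\end{Def}

The condition weakens as $\theta$ grows. For $\theta=\infty$ it concerns only maps to $X$, and it holds if the support of $\cT^1|_X$ contains no rational curve. If $X$ is nonsingular, then $f^*\cT^1$ is always a torsion sheaf, so $\fX$ is convex.

\begin{Lemma}\label{convex}
The following are equivalent.
\begin{enumerate}
\item $\fX$ is $\theta$-convex.
\item $H^1(C,f^*\cT^1(-x))=0$ for every quasimap $f:C\to\fX$ with $\ell_\theta\le1$ and every smooth point $x\in C$.
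\item All evaluation maps $ev_i:Q^{\theta,\ke}_{n|k}(\fX,\beta)\to X$ at heavy markings are quasi-smooth.
\item All the stacks $Q^{\theta,\ke}_{n|k}(\fX,\beta)$ with $n\ge1$ are quasi-smooth.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (1) and put $\mathcal F=f^*\cT^1$. If $C=\PP^1$, then $\mathcal F$ has no summand $\cO(-a)$ with $a\ge1$. Otherwise, composing $f$ with a double cover branched away from the base points would contradict (1). This gives (2) for irreducible $C$. In general, let $C_0$ be the component containing $x$, and let $C_i$ be the trees attached to it at nodes $p_i$. The sequence
\[ \textstyle\bigoplus_i\mathcal F|_{C_i}(-p_i)\to\mathcal F(-x)\to\mathcal F|_{C_0}(-x)\to0 \]
is exact and $H^1$ is right exact on a curve, so (2) follows by induction.

The tangent complex relative to $\fM\times X$ is $R\pi_*f^*\TT(-x_i)$. Hence (2) implies (3), by \eqref{H2}. Since $X$ is quasi-smooth, (3) implies (4). Finally, a quasimap as in (1) becomes stable after adding three general heavy markings, so (4) implies (1), again by \eqref{H2}.
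\end{proof}

The lemma is special to genus zero. A constant map from a curve of positive genus to a singular point always has $H^2(C,f^*\TT)\neq0$.

\subsection{Push-forward along evaluation maps}

We use the following results of Khan \cite[\S3]{Khan}. A quasi-smooth morphism $p:M\to Y$ of relative virtual dimension $d$ has a fundamental class $[p]\in H^{-2d}(M,p^!\QQ)$. These classes are compatible with composition and with derived base change. If $Y$ is a point and $M$ is Deligne-Mumford, $[p]$ is the usual virtual class. There is also an excess formula. Suppose that quasi-smooth closed immersions $j':M'\to A'$ and $j:M\to A$ form a commutative square which is cartesian on truncations, and that the normal bundle $N_{j'}$ is a subbundle of $N_j|_{M'}$. Then $[j]$ pulls back to $e(N_j/N_{j'})[j']$.

If $p$ is also proper and of Deligne-Mumford type, then $[p]$ defines an $H^*(Y)$-linear map
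\[ p_!:H^*(M)\to H^{*-2d}(Y), \]
compatible with composition and derived base change. No smoothness of $Y$ is needed. For smooth $Y$, the class $p_!\alpha$ is Poincar\'e dual to $p_*(\alpha\cap[M]^\vir)$.

We need the localization formula of \cite{GP} relative to the singular base $X$. Fixed loci are given their derived structure, whose tangent complex is the fixed part of the ambient one \cite[Appendix A]{AKLPR}. The moving part is denoted by $N^\vir$, and $z$ is the equivariant parameter of $\CC^*$.

\begin{Lemma}\label{loc}
Let $M$ be a derived Deligne-Mumford stack with an action of $\T\times\CC^*$, admitting an equivariant closed immersion into a smooth Deligne-Mumford quotient stack $\cP$. Let $p:M\to X$ be proper, quasi-smooth and equivariant, with $\CC^*$ acting trivially on $X$. Let $F$ be the $\CC^*$-fixed locus. Then for $\alpha\in H^*_{\T\times\CC^*}(M)$,
\[ p_!(\alpha)=(p|_F)_!\Big(\frac{\alpha|_F}{e(N^\vir)}\Big)\quad\text{in } H^*_\T(X)((z^{-1})). \]
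\end{Lemma}

\begin{proof}
By passing to finite-dimensional approximations of the Borel construction, we may ignore $\T$. Put $A=\cP\times X$ and $A'=\cP^{\CC^*}\times X$; both are smooth over $X$. The closed immersions $j:M\to A$ and $j':F\to A'$ are quasi-smooth, $N_{j'}$ is the fixed part of $N_j|_F$, and $N^\vir=N_{A'/A}-N_j^{\mathrm{mov}}$ in $K$-theory.

The stack $[(M\setminus F)/\CC^*]$ is Deligne-Mumford of finite type, so $z$ is nilpotent on it. Therefore, after inverting $z$, the class $[p]$ is the direct image of a class $a\in H^*(F,(p|_F)^!\QQ)[z^{\pm1}]$. Since $A$ is smooth over $X$, the group containing $[p]$ is the equivariant cohomology of $A$ with supports in $M$, and $[p]$ corresponds to $[j]$. Now restrict to $A'$. The self-intersection formula gives $e(N_{A'/A})\,a$, and the excess formula gives $e(N_j^{\mathrm{mov}})[p|_F]$. Hence $a=[p|_F]/e(N^\vir)$.
\end{proof}

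\section{The big $\JJ$-functions}

In this section and the next, $\fX$ is assumed to be $\theta$-convex.

\subsection{Coefficients}

Put $H=H^*_\T(X)$. Let $\bt$ and $\bu=\bu(z)$ be finite linear combinations of elements of $H^*_\T(\fX)$ and of $H[z]$, respectively. Their coefficients are formal variables $t$ and $u$, odd for odd classes. Let
\[ \cH=H((z^{-1}))[[q,t,u]],\qquad \cH_+=H[z][[q,t,u]], \]
where $q^\beta$ runs over sums of classes of genus zero quasimaps. Write $[\ \cdot\ ]_+$ for the projection $\cH\to\cH_+$ which discards negative powers of $z$. We give $q^\beta$ order $\beta(L_{\theta_0})$ and the other variables order $1$. The series of order $\ge r$ form a subspace denoted by $\fm^r\cH$.

\subsection{The cone of a singular target}

Number the markings on $\Mbar_{0,1+n}(X,\beta)$ from $0$ to $n$. The map $ev_0$ is proper, and it is quasi-smooth by Lemma \ref{convex}. For a cohomology class $\alpha$ on this stack and $\gamma_i\in H$, set
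\[ \lan\alpha;\gamma_1\psi^{a_1},\dots,\gamma_n\psi^{a_n}\ran_\beta=(ev_0)_!\Big(\alpha\prod_{i=1}^nev_i^*(\gamma_i)\psi_i^{a_i}\Big)\in H. \]
The bracket is zero when $\beta=0$ and $n<2$. For ${\bf v}\in\fm\cH_+$ and $\sigma\in\fm\cH$, define
\begin{align*}
\cJ({\bf v})&=1+\frac{{\bf v}(z)}z+\sum_{n,\beta}\frac{q^\beta}{n!}\Big\lan\frac1{z(z-\psi_0)};{\bf v}(-\psi),\dots,{\bf v}(-\psi)\Big\ran_\beta,\\
J(\sigma)&=1+\frac{\sigma}z+\sum_{n,\beta}\frac{q^\beta}{n!}\Big\lan\frac1{z(z-\psi_0)};\sigma,\dots,\sigma\Big\ran_\beta.
\end{align*}
In the second line, any $z$ occurring in $\sigma$ is treated as a scalar. The two functions agree on arguments $\tau$ independent of $z$. The {\em cone} of $X$ is
\[ \cL=\{z\cJ({\bf v}):{\bf v}\in\fm\cH_+\}. \]
For nonsingular $X$ this is Givental's Lagrangian cone, up to the customary substitution $z\mapsto-z$. We also put
\[ S_\tau(\gamma)=z\partial_\gamma J(\tau)=\gamma+O(1/z),\qquad a*_\tau b=\sum_{n,\beta}\frac{q^\beta}{n!}\lan1;a,b,\tau,\dots,\tau\ran_\beta. \]

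\begin{Prop}\label{QDE}
The product $*_\tau$ is graded commutative and associative, with unit $1$, and
\[ S_\tau(1)=J(\tau),\qquad z\partial_aS_\tau(b)=S_\tau(a*_\tau b). \]
\end{Prop}

\begin{proof}
We follow the derived proofs of the Gromov-Witten axioms \cite{MR, PY}, taking care never to use the class of the diagonal of $X$.

The map $\pi$ forgetting a marking is the universal curve. On truncations this is standard. It holds for the derived stacks as well, because a contraction $c$ of rational components satisfies $Rc_*\cO=\cO$, so that the tangent complexes agree. Thus $\pi$ is a base change of the forgetful map of the smooth stacks of curves with degree labels \cite{Costello}. It follows that $\pi_!1=0$ and $\pi_!\psi_0^{a+1}=\psi_0^a$, which gives $S_\tau(1)=J(\tau)$. The divisor equation follows in the same way.

On the smooth stack of prestable curves we have $\psi_0=\sum gl_!1$, summed over the gluing maps whose node separates $x_0$ from $x_1$ and $x_2$. The derived base change of $gl$ to the stack of stable maps is a disjoint union of fiber products
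\[ \Mbar_{0,1+(n_1+1)}(X,\beta_1)\times_X\Mbar_{0,1+n_2}(X,\beta_2), \]
in which the second factor maps to $X$ by its own $ev_0$. Push forward to the first factor, using base change, and then to $X$. Writing double brackets for the sums over $\beta$ and over insertions of $\tau$, we obtain
\[ \lan\!\lan\psi_0^{l+1};a,b\ran\!\ran=\lan\!\lan\psi_0^l;a*_\tau b\ran\!\ran. \]
This is the second formula. Together with the first, it shows that $1$ is a unit. It also gives
\[ z^2\partial_a\partial_bS_\tau(c)=S_\tau\big(a*_\tau(b*_\tau c)+z\partial_a(b*_\tau c)\big). \]
The left side is graded symmetric in $a$ and $b$, and $S_\tau$ is invertible. Since $*_\tau$ is evidently graded commutative, it is associative.
\end{proof}

\begin{Rmk}\label{special}
The construction applies to any projective l.c.i.\ variety with no rational curve in its singular locus. It yields an $F$-manifold with flat structure in the sense of \cite{Manin}, in general without a metric. It is compatible with smoothing. Indeed, let $X$ be the only singular fiber of a flat projective family over a curve. The relative $ev_0$ is quasi-smooth, since this is checked on fibers. By base change, the specialization map $H^*(X)\to H^*(X_b)$ takes our brackets to the usual ones of a nearby fiber $X_b$, after summing over the classes of a given degree.
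\end{Rmk}

\subsection{Weighted graph spaces}\label{graph}

The graph space parametrizes marked quasimaps together with a map $\varphi:C\to\PP^1$ of degree one. They must satisfy \eqref{length}, and also \eqref{ample} on the components contracted by $\varphi$. Let $QG^\circ_{n|k,\beta}$ be the open substack on which $\varphi^{-1}(\infty)$ is a single point, neither a marking nor a base point. Evaluation at this point is a map $ev_\bullet$ to $X$, quasi-smooth by Lemma \ref{convex}(2).

Let $\CC^*$ act on $\PP^1$ with $c_1(T_0\PP^1)=z$, and let $F_{n|k,\beta}$ be the fixed locus in $QG^\circ_{n|k,\beta}$. It is proper over $X$; for singular $X$ this will follow from Proposition \ref{proper} and the proof of Proposition \ref{relation}. Let $\hat{ev}_j$ be the evaluation map to $\fX$ at $y_j$. Using equivariant psi-classes, put
\begin{equation}\label{integrand} \Omega_{n,k}=\prod_{i=1}^nev_i^*\bu(-\psi_i)\prod_{j=1}^k\hat{ev}_j^*\bt. \end{equation}

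\begin{Def}
The big $\JJ$-function and the $\bS$-operator are
\begin{align*}
\JJ^{\theta,\ke}(\bu,\bt)&=\sum_{n,k,\beta}\frac{q^\beta}{n!\,k!}(ev_\bullet)_!\Big(\frac{\Omega_{n,k}|_{F_{n|k,\beta}}}{e(N^\vir)}\Big),\\
\bS^{\theta,\ke}_\bt(\gamma)&=z\,\partial_u\JJ^{\theta,\ke}(u\gamma,\bt)|_{u=0}.
\end{align*}
The big $I$-function is $\II(\bt)=\JJ^{0+,0+}(0,\bt)$.
\end{Def}

For nonsingular $X$, the series $\JJ^{\theta,\ke}(0,\bt)$, $\bS^{\theta,\ke}_\bt$ and $\II$ are those of \cite{BigI}. The fixed loci have the usual description. It is not affected by the singularities, since a constant parametrized component contributes $R\Gamma(\PP^1,\cO(-1))\otimes\TT=0$ to the tangent complex. There are three cases.
\begin{itemize}
\item If $n+k\ke+\beta(L_\theta)>1$, then $F_{n|k,\beta}=Q^{\theta,\ke}_{1+n|k}(\fX,\beta)$ and $e(N^\vir)=z(z-\psi_0)$.
\item If $(n,k,\beta)=(1,0,0)$, then the fixed locus is $X$, and it contributes $\bu(z)/z$.
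\item If $n=0$ and $k\ke+\beta(L_\theta)\le1$, then the curve is irreducible, and the contribution is the corresponding term $q^\beta\II_{k,\beta}(\bt)$ of the big $I$-function.
\end{itemize}
Hence $\JJ^{\infty,1}(\bu,0)=\cJ(\bu)$, and
\begin{equation}\label{mu}
[z\JJ^{\theta,\ke}(\bu,\bt)-z]_+=\bu+\mu^{\theta,\ke}(\bt),\quad\text{where}\quad \mu^{\theta,\ke}(\bt)=\!\!\sum_{0<k\ke+\beta(L_\theta)\le1}\!\!q^\beta[z\II_{k,\beta}(\bt)]_+.
\end{equation}

\subsection{Twisted theories}\label{twist}

Twisting is a special case of our set-up (compare \cite{Kern}). Suppose that $X$ is nonsingular, and let $E$ be a representation of $\G\times\T$. Let $W_E$ be the derived zero locus of the {\em zero} map $W\to E$. Its sheaf $\cT^1$ is the direct sum of that of $W$ and of the bundle $\underline E$ associated with $E$. So the assumption $R^1\pi_*f^*\underline E=0$ of \cite[\S3.3]{BigI} makes $[W_E/\G]$ $\theta$-convex.

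Replacing $W$ by $W_E$ does not change the classical moduli stacks. Relative to the target, it cuts them out by the zero section of the vector bundle $\pi_*f^*\underline E(-x_0)$, where $x_0$ is the point of evaluation. It therefore multiplies each integrand by the Euler class of that bundle. We have
\[ e(\pi_*f^*\underline E)=ev_0^*e(\underline E)\cdot e(\pi_*f^*\underline E(-x_0)). \]
Thus the cone of $W_E$ is the $E$-twisted cone of $X$, and the function $\tilde\JJ^{\theta,\ke,E}$ of \cite{BigI} is $e(\underline E)$ times the function $\JJ^{\theta,\ke}(0,\bt)$ of $W_E$. In the normalization of \cite{BigI}, the cone carries the same factor $e(\underline E)$.

\subsection{Results}

\begin{Thm}\label{main}
Let $(\theta,\ke)$ be any stability condition, asymptotic cases included, and let $\fX$ be $\theta$-convex.
\begin{enumerate}
\item The series $z\JJ^{\theta,\ke}(\bu,\bt)$ lies on the cone $\cL$. More precisely,
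\[ \JJ^{\theta,\ke}(\bu,\bt)=\cJ\big(\bu+\mu^{\theta,\ke}(\bt)\big). \]
\item There is a unique $\KK\in\fm\cH_+$ with $\JJ^{\theta,\ke}(\bu,\bt)=J(\KK)$. It is given by \eqref{K} below.
\item Let $\tau$ be the value of $\KK$ at $\bu=0$, $z=0$. Then $\tau=\bt|_X+O(q)$, and there is a series $P=1+O(q)$ in $\cH_+$ such that
\[ \bS^{\theta,\ke}_\bt=S_\tau,\qquad \JJ^{\theta,\ke}(0,\bt)=S_\tau(P). \]
\end{enumerate}
\end{Thm}

Nothing is assumed about the action of $\T$, not even that its fixed locus is proper.

\begin{Cor}
Conjectures 3.2 and 4.5 of \cite{BigI} hold for all targets considered there.
\end{Cor}

\begin{proof}
Conjecture 3.2 asserts that $\tilde\JJ^{\theta,\ke,E}$ is on the twisted cone. By \S\ref{twist}, this is part (1) for $W_E$. Conjecture 4.5(1) asserts that $\bS^{\theta,\ke}_\bt(1)=S_\tau(1)$, where $\tau$ is the coefficient of $1/z$ on the left. This follows from part (3), since $S_\tau(1)=1+\tau/z+O(1/z^2)$. By \cite[Proposition 4.3]{BigI}, the equation in Conjecture 4.5(2) is the second equation of part (3). The uniqueness of $\tau$ and $P$ is already noted in \cite[\S4.4]{BigI}.
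\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Scaled curves}

Let $x_0$ be a smooth point of $C$, and let $\delta$ be a section of the projective completion of the line bundle $\omega_C(2x_0)$. Write $\delta=b/a$, where $a$ and $b$ are sections without common zeros of line bundles $\cN$ and $\cN\otimes\omega_C(2x_0)$. We call $\delta$ a {\em scaling} if $\deg\cN=0$ and $\delta(x_0)\neq0$. A component of $C$ is {\em infinite} if $\delta\equiv\infty$ on it, {\em null} if $\delta\equiv0$ on it, and {\em finite} otherwise. A node on a component is {\em outgoing} if it leads away from $x_0$.

\begin{Lemma}\label{shape}
The locus $\delta=\infty$ is either empty or a connected subcurve containing $x_0$. The locus $\delta=0$ is a disjoint union of trees, each meeting the rest of $C$ in one node. Finite components are pairwise disjoint. On each of them $\delta=d\zeta$ for an affine coordinate $\zeta$ whose pole is the point closest to $x_0$.
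\end{Lemma}

\begin{proof}
The degree of $\cN$ is a sum of contributions of the connected components $Z$ of $\{a=0\}$. An isolated point contributes at least $1$. Suppose that $Z$ is a subcurve meeting the rest of $C$ in $j$ nodes, and put $e=1$ if $x_0\in Z$ and $e=0$ otherwise. Since $b$ has no zero on $Z$, we have $\deg\cN|_Z=2-j-2e$. The zeros of $a$ on the adjacent branches add at least $j$. As the total is zero, the only possible $Z$ is a subcurve containing $x_0$, and the adjacent zeros are simple.

The same count applies to $b$, whose line bundle also has degree zero. Here $x_0\notin Z$, so $j\ge1$, and a subcurve contributes at least $(j-2)+j$. Hence there are no isolated zeros, each subcurve has $j=1$, and the adjacent zeros are simple.

Let $C'$ be a maximal connected union of finite components, and let $p$ be its point closest to $x_0$. By the above, $\delta$ trivializes $\omega_{C'}(2p)$. If $C'$ were reducible, this bundle would have degree $-1$ on a leaf not containing $p$. So $C'=\PP^1$, and $\delta$ is a differential whose only pole is a double pole at $p$.
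\end{proof}

\subsection{Scaled quasimaps}

\begin{Def}\label{master}
A {\em stable scaled quasimap} is a quasimap $f:C\to\fX$ with heavy markings $x_0,\dots,x_n$, light markings $y_1,\dots,y_k$, and a scaling $\delta$, such that:
\begin{enumerate}
\item the inequality \eqref{length} holds;
\item $\delta\ne\infty$ at the base points and at all markings other than $x_0$;
\item the automorphism group is finite;
\item $w(C')>1$ for every subcurve $C'$ cut off by one node on which $\delta\equiv0$.
\end{enumerate}
\end{Def}

From now on $x_0$ is not counted in the weights of components. Given (1) and (2), conditions (3) and (4) say the following.
\begin{itemize}
\item An infinite component has positive degree or at least two outgoing nodes.
\item A finite component has positive weight or an outgoing node.
\item A null component satisfies \eqref{ample}.
\end{itemize}
The four conditions are open; for (4), note that a subcurve violating it specializes to another such subcurve. They define an open substack $\cM=\cM_{n|k,\beta}$ of the derived stack of pairs $(f,\delta)$ over $\fM$. It is Deligne-Mumford by (3), and it is empty for $(n,k,\beta)=(0,0,0)$. The group $\CC^*$ acts on it by multiplying $\delta$.

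\begin{Prop}\label{proper}
The map $ev_0:\cM\to X$ satisfies the hypotheses of Lemma \ref{loc}.
\end{Prop}

\begin{proof}
{\em Step 1: quasi-smoothness.} The tangent complex relative to $\fM\times X$ is
\begin{equation}\label{tangent} R\pi_*\mathcal G,\qquad \mathcal G=f^*\TT(-x_0)\oplus\big(\cN^2\otimes\omega_C(2x_0)\big). \end{equation}
The second summand is the pull-back by $\delta$ of the vertical tangent bundle. By Lemma \ref{convex}, this complex lies in degrees $\le1$.

\smallskip
{\em Step 2: boundedness.} Stability and Lemma \ref{shape} leave finitely many dual graphs, and the scalings on a given curve form a bounded family. It remains to bound the $\G$-bundle on each component. Embed the truncation of $W$ equivariantly in a representation $V$ of $\G\times\T$ on which $\G$ acts faithfully. The bundle is given by a cocharacter $\lambda$ of a fixed maximal torus, and the section takes values in the sum $V'$ of the weight spaces on which $\lambda\ge0$. Thus $V'$ contains a stable point of $W$. There are finitely many possible $V'$. For each of them, the cocharacters nonnegative on $V'$ span a closed rational cone. By the Hilbert-Mumford criterion, the degree of $L_\theta$ is positive on this cone away from the origin. So only finitely many $\lambda$ have degree at most $\beta(L_\theta)$.

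\smallskip
{\em Step 3: reduction to irreducible curves.} We check the valuative criterion for $\cM\to X_{\mathrm{aff}}$ over $R=\CC[[s]]$, with fraction field $K$, allowing finite extensions. Cut the generic fiber at all nodes not joining two infinite components, and regard the new points as heavy markings. The pieces are a stable map to $X$ (if there is an infinite component), finite components, and null components.

Stable extensions of the whole correspond bijectively to stable extensions of the pieces. Only the scaling needs comment. Where a piece $C'$ is attached to the infinite part at $p$, the inverse $\delta^{-1}$ is a local section of $\omega_C^{-1}|_{C'}$ vanishing along $p$, that is, a local section of $\omega_{C'}(2p)^{-1}$. Where a null piece is attached to $C'$ at $p$, $\delta$ is a local section of $\omega_C|_{C'}$ vanishing along $p$, that is, a local section of $\omega_{C'}$. These are exactly the requirements at $x_0$ and at the other heavy markings.

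Stable maps have unique limits. So assume that the generic fiber is $\PP^1_K$, with $x_0=\infty$ and $\delta=d\zeta$. Null pieces are treated at the end of Step 5.

\smallskip
{\em Step 4: models.} A {\em disc} is a subset $B=\{|\zeta-c|\le r\}$ of $\overline K$, with radius $r=r(B)\in|\overline K^*|$. It is the disjoint union of its {\em residue discs} $\{|\zeta-c'|<r\}$. Nodal models of $(\PP^1_K,\infty)$ correspond to finite nonempty sets $\Sigma$ of discs which contain, along with any two members, the smallest disc containing both. The members of $\Sigma$ are the components of the special fiber, and the pairs of consecutive members $B'\subset B$ are its nodes. A smooth point $p\ne x_0$ corresponds to a residue disc $D_p$ of a member such that $D_p$ contains no member.

There are finitely many {\em atoms}, of two kinds. A point $p\in\overline K$ with $w(p)>0$ is an atom of mass $w(p)$. A disc on which the reduction of $[f^*\sigma_0:\dots:f^*\sigma_N]$ has degree $d>0$ is an atom of mass $d/m$. Let $\nu(D)$ be the total mass of the atoms contained in $D$. Consider two conditions on $\Sigma$.
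\begin{itemize}
\item[(A)] All atoms lie in the largest member. For consecutive members $B'\subset B$, every atom in the residue disc of $B$ containing $B'$ lies in $B'$.
\item[(B)] The largest member has radius $\ge1$, and no consecutive members satisfy $r(B')<1<r(B)$.
\end{itemize}
The model is normal. So (A) says that the rational map to $X$ is regular at the nodes and at $x_0$, and that no other marking and no base point specializes to these points. This is necessary for an extension as in Definition \ref{master}. Conversely, if (A) holds, then $f$ is defined away from finitely many smooth points of the special fiber, and by \S\ref{setup} it extends uniquely to a family of quasimaps. For this extension
\[ w(p)=\nu(D_p). \]
Indeed, apart from the markings, both sides are $1/m$ times the number of zeros in $D_p$ of a general $\CC$-linear combination of the $f^*\sigma_i$. The weight of the component $B$ is the sum of its $w(p)$, plus its own mass if it is an atom.

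Near the node $B'\subset B$, the form $d\zeta/(\zeta-c)$ with $c\in B'$ generates the dualizing sheaf. So $\delta$ extends over the node if and only if $\zeta-c$ or its inverse is regular there, that is, $r(B)\le1$ or $r(B')\ge1$. It follows that $\delta$ extends to a scaling if and only if (B) holds. The component $B$ is then infinite, finite or null according as $r(B)>1$, $r(B)=1$ or $r(B)<1$.

\smallskip
{\em Step 5: the stable model.} Call a disc {\em essential} if it is an atom, or if at least two of its residue discs contain atoms. Let $\Sigma_0$ be the finite set consisting of
\begin{itemize}
\item the essential discs with $r(B)>1$,
\item the discs with $r(B)=1$ and $\nu(B)>0$,
\item the essential discs with $r(B)<1$ and $\nu(B)>1$.
\end{itemize}
We claim that $\Sigma$ gives a stable extension if and only if $\Sigma=\Sigma_0$.

Suppose that $\Sigma$ gives a stable extension. Its minimal members have $\nu>0$, and its minimal null members have $\nu>1$. The conditions listed after Definition \ref{master}, together with $\nu(D_p)\le1$, then show that $\Sigma\subset\Sigma_0$. Now let $B\notin\Sigma$ be a disc with $\nu(B)>0$. If $B$ contains a member of $\Sigma$, then it is not essential by (A), and $r(B)\ne1$ by (B). If not, then by (A) it lies in some $D_p$, and conditions (1) and (2) give $\nu(B)\le1$ and $r(B)<1$. In both cases $B\notin\Sigma_0$. Hence $\Sigma=\Sigma_0$.

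Conversely, $\Sigma_0$ is nonempty because there is an atom. An essential disc containing a member of $\Sigma_0$ is again a member. If an atom or a member is not contained in a member $B'$, then the smallest disc containing both is a member or is essential. Therefore $\Sigma_0$ defines a model and satisfies (A). It satisfies (B), because the disc of radius $1$ around a member of smaller radius is a member.

Let $p$ be a smooth point of the special fiber. If $p$ is on an infinite component and $D_p$ contains an atom, then $D_p$ contains a member, namely the atom itself or the disc of radius $1$ around it. This is impossible, so (2) holds. If $p$ is on another component and $\nu(D_p)>1$, then the atoms in $D_p$ do not reduce to a single point, since the generic fiber satisfies (1). The smallest disc containing them is then a member inside $D_p$, which is again impossible. So (1) holds. The three conditions on components follow directly from the definition of $\Sigma_0$. This proves the claim.

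For a null piece the total mass exceeds $1$. The same argument applies with (B) omitted and with every disc treated as one of radius $<1$. The unique stable model consists of the essential discs with $\nu>1$. Thus $\cM$ is proper over $X_{\mathrm{aff}}$, and hence over $X$.

\smallskip
{\em Step 6: the embedding.} For large divisible $a$, the line bundle
\[ \mathcal B=\omega_C\Big(x_0+a\sum_{i\geq 1}x_i+a\sum_jy_j\Big)\otimes f^*L_\theta^a \]
has positive degree on every component, except on finite components of weight zero with one outgoing node. There it has degree $0$, while $\cN(x_0)$ has degree $1$. So $\mathcal B^b\otimes\cN(x_0)$ is relatively ample for $b\gg0$. Let $\mathcal A$ be a high power of it.

We now argue as in \cite[Appendix A]{GP}. Frames of $\pi_*\mathcal A$ and of $\pi_*(f^*\underline V\otimes\mathcal A)$ form a principal bundle $\widetilde\cM\to\cM$ under a product ${\bf K}$ of two general linear groups. On the truncation of $\widetilde\cM$, the marked curve and the graph of $\delta$ are points of Hilbert schemes, and $f^*\underline V$ is a point of a Quot scheme. The reduction to $\G$ and the section vary in schemes affine over these. So this truncation is quasi-projective, with an ample line bundle made of determinants of cohomology on the universal curve. That line bundle is defined on $\widetilde\cM$ itself and is ${\bf K}\times\T\times\CC^*$-equivariant. A power of it gives an equivariant immersion of $\widetilde\cM$ into a projective space. Take $\cP=[U/{\bf K}]$, where $U$ is an invariant open set in which $\widetilde\cM$ is closed and on which ${\bf K}$ has finite stabilizers.
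\end{proof}

\subsection{The localization relation}

The class \eqref{integrand} makes sense on $\cM_{n|k,\beta}$. Pushing it forward equivariantly, we define
\begin{equation}\label{K} \KK=\sum_{n,k,\beta}\frac{q^\beta}{n!\,k!}\,(ev_0)_!\,\Omega_{n,k}\ \in\ \fm\cH_+. \end{equation}
No localization is involved, so no negative powers of $z$ occur.

On $\Mbar_{0,1+j}(X,\beta)$ consider the class
\[ \Xi=R\pi_*\big(\omega_\pi^{-1}(-2x_0)\big)\otimes\CC_{-z}, \]
which has rank one. Define $\Phi:\fm\cH\to\fm\cH$ by
\begin{equation}\label{Phi} \Phi(\bff)=\bff+\sum_{j,\beta}\frac{q^\beta}{j!}\Big\lan\frac1{e(\Xi)};\bff,\dots,\bff\Big\ran_\beta, \end{equation}
with $z$ treated as a scalar. This map involves only stable maps to $X$, and does not depend on $(\theta,\ke)$.

\begin{Prop}\label{relation}
We have $\Phi\big(z\JJ^{\theta,\ke}(\bu,\bt)-z\big)=\KK$.
\end{Prop}

\begin{proof}
Put $\bff=z\JJ^{\theta,\ke}(\bu,\bt)-z$, and compute \eqref{K} by Lemma \ref{loc}. By a {\em branch} we mean a finite component together with the null trees attached to it. A point of $\cM$ is fixed if and only if, on every branch, multiplication of $\delta$ is undone by an affine change of $\zeta$. Equivalently, each branch is a point of some $F_{n'|k',\beta'}$ for a suitable origin of $\zeta$. By stability this origin is unique.

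First consider the open substack $\cM^\circ$ where $\delta(x_0)\ne\infty$, so that the curve is a single branch. Let $(n,k,\beta)\ne(0,0,0)$. The derivative gives an isomorphism of line bundles $\pi_*\cO(x_0)/\cO\to\pi_*\omega_\pi(2x_0)$ on $\fM$, and there is no higher cohomology. So $\varphi\mapsto d\varphi$ makes $QG^\circ_{n|k,\beta}$ a torsor over $\cM^\circ$ under the group of translations, whose Lie algebra has weight $z$. The fixed locus in $\cM^\circ$ is therefore $F_{n|k,\beta}$, which in particular is proper over $X$. Its inverse Euler class in $\cM^\circ$ is $z$ times the one in the graph space. Together these loci contribute $\bff$.

At any other fixed point, the infinite part $C_0$ is a stable map of some class $\beta_0$, with $j\ge0$ branches $C_i$ attached at points $p_i$. Gluing as in Step 3 above gives an equivariant map
\begin{equation}\label{glue} \Mbar_{0,1+j}(X,\beta_0)\times_{X^j}\prod_{i=1}^j\cM^\circ_{n_i|k_i,\beta_i}\longrightarrow\cM. \end{equation}
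To compute its normal complex, apply the triangle
\[ \textstyle\bigoplus_i\mathcal G|_{C_i}(-p_i)\to\mathcal G\to\mathcal G|_{C_0} \]
to \eqref{tangent}. Since $\cN|_{C_i}=\cO(p_i)$, the term $\mathcal G|_{C_i}(-p_i)$ equals $f^*\TT(-p_i)\oplus\omega_{C_i}(2p_i)$, which is the complex $\mathcal G$ of the $i$-th branch. The first summand of $\mathcal G|_{C_0}$ accounts for the stable map. What remains, over the fixed loci, is the second summand of $\mathcal G|_{C_0}$ and the smoothings of the nodes:
\[ R\Gamma\Big(C_0,\omega_{C_0}^{-1}\big(-2x_0-\sum p_i\big)\Big)\otimes\CC_{-z}\qquad\text{and}\qquad\bigoplus_iT_{p_i}C_0\otimes\CC_{-z}. \]
The first deforms $\delta^{-1}$, and in the second $\CC_{-z}$ is the line $T_{p_i}C_i=T_\infty\PP^1$. Both are moving, and their sum in $K$-theory is $\Xi$.

It follows that \eqref{glue} is \'etale on derived fixed loci. By the description of the fixed points, the remaining part of the fixed locus is the union of the derived fiber products
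\[ \Mbar_{0,1+j}(X,\beta_0)\times_{X^j}\prod_iF_{n_i|k_i,\beta_i},\qquad (n_i,k_i,\beta_i)\ne(0,0,0), \]
over all distributions of the markings and of the class, divided by the permutations of the $j$ branches. The class $\Omega_{n,k}$ restricts to the product of the corresponding classes of the branches. Push forward first to $\Mbar_{0,1+j}(X,\beta_0)$. By base change and the first part of the proof, the sum over the data of the $i$-th branch gives $ev_i^*\bff$. We obtain the remaining terms of \eqref{Phi}.
\end{proof}

\subsection{Comparison with the cone}

Every bracket in \eqref{Phi} has $j\ge2$ or $\beta\ne0$. Hence, for $\bff,\bff'\in\fm\cH$,
\begin{equation}\label{triangular}
\bff-\bff'\in\fm^r\cH\quad\Longrightarrow\quad\Phi(\bff)-\Phi(\bff')\equiv\bff-\bff'\pmod{\fm^{r+1}\cH}.
\end{equation}

\begin{proof}[Proof of part (1)]
Put $\bff=z\JJ^{\theta,\ke}(\bu,\bt)-z$ and $\bff'=z\cJ(\bu+\mu^{\theta,\ke}(\bt))-z$. By Proposition \ref{relation}, $\Phi(\bff)\in\cH_+$. The same proposition for $\theta=\infty$ and $\bt=0$, with $\bu+\mu^{\theta,\ke}(\bt)$ substituted for $\bu$, shows that $\Phi(\bff')\in\cH_+$. By \eqref{mu}, the difference $\bff-\bff'$ contains only negative powers of $z$. If it lies in $\fm^r\cH$, then by \eqref{triangular} it is congruent to an element of $\cH_+$ modulo $\fm^{r+1}\cH$, and so it lies in $\fm^{r+1}\cH$. By induction, $\bff=\bff'$.
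\end{proof}

\begin{proof}[Proof of part (2)]
Let $\sigma$ be independent of $z$. Then $zJ(\sigma)-z=\sigma+O(1/z)$. Since $\Xi$ has rank one, $1/e(\Xi)=O(1/z)$, and therefore $\Phi(zJ(\sigma)-z)=\sigma+O(1/z)$. By Proposition \ref{relation} this series is in $\cH_+$, so
\[ \Phi(zJ(\sigma)-z)=\sigma. \]
Order by order, this is an identity between symmetric multilinear maps on $H$. It therefore remains valid for all $\sigma\in\fm\cH$. By \eqref{triangular}, $\Phi$ is injective. So $J(\sigma)=\JJ^{\theta,\ke}(\bu,\bt)$ if and only if $\sigma=\Phi(z\JJ^{\theta,\ke}(\bu,\bt)-z)=\KK$.
\end{proof}

\begin{proof}[Proof of part (3)]
By Proposition \ref{QDE}, for a function $v$ of $\tau$ we have
\[ z\partial_a\big(S_\tau(v)\big)=S_\tau(a*_\tau v+z\partial_av),\qquad J(\tau)=S_\tau(1). \]
Thus every derivative $(z\partial_{a_1})\cdots(z\partial_{a_l})J(\tau)$ lies in $S_\tau\cH_+$. At $\bu=0$, write $\KK=\tau+z\sigma$ with $\sigma\in\fm\cH_+$. Taylor expansion at $\tau$ shows that $J(\KK)$ and all the $(z\partial_aJ)(\KK)$ lie in $S_\tau\cH_+$. The first statement gives $P$. The second, with the chain rule, gives $\bS^{\theta,\ke}_\bt(\gamma)=S_\tau(v)$ for some $v\in\cH_+$. Both operators have the form $\mathrm{Id}+O(1/z)$, so $v=\gamma$.

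Finally, $\mu^{\theta,\ke}(\bt)=\bt|_X+O(q)$. By parts (1) and (2), $\KK=\bt|_X+O(q)$ at $\bu=0$. Hence $\tau=\bt|_X+O(q)$, $\sigma=O(q)$ and $P=1+O(q)$.
\end{proof}

\section{Explicit Formulas and the Role of Convexity}

In this section $W$ is the derived zero locus of an equivariant polynomial map $s:V\to E$ between representations of $\G$. Then $\TT=[\mathfrak g\to V\to E]$, and $\cT^1$ is the cokernel of $ds$. To simplify the formulas we take $\T$ trivial, and record of a curve class only its values on the characters of $\G$.

\subsection{A test for convexity}

A cocharacter $\lambda$ of $\G$ determines a principal bundle on $\PP^1$. The vector bundle associated with $V$ is $\bigoplus_l\cO(l)\otimes V^l$, where $V^l$ are the weight spaces of $\lambda$. The fixed quasimaps with no base point outside $0$ are the quasimaps $f_{v,\lambda}$ with this bundle whose section, in the trivialization over $\PP^1\setminus\{0\}$, is a constant $v\in W^{ss}\cap V^{\ge0}$.

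\begin{Prop}\label{test}
The stack $\fX$ is convex if and only if
\[ ds_v:V\to E/E^{\ge0} \]
is surjective for every $\lambda$ and every $v\in W^{ss}\cap V^{\ge0}$. In particular, $\fX$ is convex if at each $v\in W^{ss}$ either $ds_v:V\to E$ is surjective, or $E$ is spanned by the values at $v$ of equivariant polynomial maps $V\to E$.
\end{Prop}

Up to conjugacy, only finitely many pairs $(V^{\ge0},E^{\ge0})$ occur.

\begin{proof}
By Lemma \ref{convex}, convexity means that $H^2(\PP^1,f^*\TT(-\infty))=0$ for all $f$. Given $f$, we may assume that $\infty$ is not a base point. The map $(\zeta,c)\mapsto f(\zeta/c)$ is defined on $\PP^1\times\mathbb A^1$ away from $(0,0)$, and extends over this point by \S\ref{setup}. It degenerates $f$ to some $f_{v,\lambda}$. By semicontinuity, it suffices to test these quasimaps.

By Serre duality, the vanishing for $f=f_{v,\lambda}$ is equivalent to the injectivity of
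\[ H^0\big(f^*\underline E^\vee(-\infty)\big)=\bigoplus_{l\ge1}\zeta^{-l}(E^\vee)^{\ge l}\longrightarrow\bigoplus_{l\ge1}\zeta^{-l}(V^\vee)^{\ge l}=H^0\big(f^*\underline V^\vee(-\infty)\big). \]
This map is the transpose of $ds_v$ on each summand. It is injective if and only if it is injective on $(E^\vee)^{\ge1}=(E/E^{\ge0})^\vee$. For the last assertion, note that an equivariant map sends $V^{\ge0}$ into $E^{\ge0}$.
\end{proof}

\subsection{The $\II$-function}

The quasimaps $f_{v,\lambda}$ with a given $\lambda$ form an open and closed part
\[ F_\lambda=\big[Z(s:V^{\ge0}\to E^{\ge0})^{ss}/{\bf P}_\lambda\big] \]
of the fixed locus. Here $Z$ denotes the derived zero locus, and ${\bf P}_\lambda$ is the parabolic subgroup of $\lambda$, with Lie algebra $\mathfrak g^{\ge0}$. The residue is computed as in the nonsingular case \cite{Wang, Webb}. A weight $\chi$ of $V$, $E$ or $\mathfrak g$, with $b=\lan\chi,\lambda\ran$, gives a Chern root of $f^*\TT$ which has degree $b$ on $\PP^1$ and restricts to $\chi$ at $\infty$ and to $\chi+bz$ at $0$. The moving part of its cohomology has inverse Euler class
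\[ \Gamma_{\chi,\lambda}=\prod_{0<l\le b}\frac1{\chi+lz}\quad(b\ge0),\qquad\quad \Gamma_{\chi,\lambda}=\prod_{b<l<0}(\chi+lz)\quad(b<0). \]
For $\bt\in H^*(B\G)$, let $\bt_\lambda$ be obtained from $\bt$ by the substitution $\chi\mapsto\chi+\lan\chi,\lambda\ran z$. Each light marking contributes a factor $\bt_\lambda/z$. Summing over conjugacy classes of cocharacters, we get the following.

\begin{Cor}\label{formula}
If the test of Proposition \ref{test} is satisfied, then
\[ z\,\II(\bt)=z\sum_\lambda q^\lambda\,(ev_\bullet|_{F_\lambda})_!\left(e^{\bt_\lambda/z}\,\frac{\prod_{\chi\in V}\Gamma_{\chi,\lambda}}{\prod_{\chi\in E\oplus\mathfrak g}\Gamma_{\chi,\lambda}}\right) \]
lies on the cone of $X$.
\end{Cor}

\subsection{Examples}

By Proposition \ref{test}, Corollary \ref{formula} applies to all complete intersections in projective spaces and Grassmannians. It also applies to every hypersurface in a nonsingular projective toric variety which is nonsingular along the base locus of its linear system.

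\begin{Ex}
Let $X$ be a Weierstrass fibration
\[ y^2w=x^3+g_2xw^2+g_3w^3 \]
in the usual $\PP^2$-bundle over $\PP^n$, where $g_2$ and $g_3$ are arbitrary forms of degrees $4a$ and $6a$, with $a\ge1$. The base locus of the linear system is the section $x=w=0$. The hypersurface is nonsingular there, so the theorem holds for all $g_2$ and $g_3$. The class of $X$ has degree $-3a$ on lines in this section. In particular, the theory of $X$ is not obtained by a convex twist of the ambient $\PP^2$-bundle.
\end{Ex}

\begin{Ex}
The cone of a singular variety can contain more information than that of its smoothing. Let $X\subset\PP^1\times\PP^1$ be a reducible curve of bidegree $(1,1)$, so that $H=\QQ[p_1,p_2]/(p_1,p_2)^2$. Then
\[ \II(0)=\sum_{d_1,d_2\ge0}q_1^{d_1}q_2^{d_2}\frac{\prod_{l=1}^{d_1+d_2}(p_1+p_2+lz)}{\prod_{l=1}^{d_1}(p_1+lz)^2\prod_{l=1}^{d_2}(p_2+lz)^2}, \]
and $\mu^{0+,0+}(0)=q_1+q_2$. By Theorem \ref{main} and Proposition \ref{QDE},
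\[ J(0)=e^{-(q_1+q_2)/z}\,\II(0)=1+\frac{(q_1-q_2)(p_2-p_1)+q_1q_2}{z^2}+O(z^{-3}). \]
The divisor equation now gives the small quantum product:
\[ p_1*p_1=q_1(p_2-p_1)+q_1q_2,\quad\ p_2*p_2=q_2(p_1-p_2)+q_1q_2,\quad\ p_1*p_2=q_1q_2. \]
The terms linear in $q$ count the two components of $X$, which do not deform to a smooth conic. They are killed by the specialization map of Remark \ref{special}.
\end{Ex}

Finally, one may ask for a version of Theorem \ref{main} with no hypothesis on the singularities. The question makes sense, because $F_\lambda$ always has a virtual class. So the definition in \cite{BigI} always produces an $I$-function $\II^{\mathrm{hom}}$ with values in the homology of $X$, and in the convex case $\II^{\mathrm{hom}}=\II\cap[X]^\vir$. The answer is negative.

\begin{Prop}
There is a GIT presentation, with $W$ an irreducible hypersurface, of a projective threefold $X$ with a single node, such that $z\II^{\mathrm{hom}}(0)$ is not of the form $\bff\cap[X]$ for any $\bff\in\cH$. In particular, it does not come from a point of the cone of $X$.
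\end{Prop}

\begin{proof}
Let $\G=(\CC^*)^2$ act on $\CC^6$ with weight $(1,0)$ on $v_0,v_3,v_4$, weight $(1,-1)$ on $v_1,v_2$, and weight $(0,1)$ on $v_5$. Take $\theta_0=(1,1)$ and
\[ W=\{v_1v_3+v_2v_4=0\}. \]
A point is semistable when $v_5\ne0$ and $(v_0,\dots,v_4)\ne0$. The action on these points is free, and $X$ is the quadric of rank $4$ in $\PP^4$. Its only singularity is a node, so its cone is defined.

Let $\lambda=(0,1)$. Then $F_\lambda$ is the plane $\Pi=\{v_1=v_2=0\}$, with its ordinary fundamental class. The coordinates $v_1,v_2$ and the equation have degree $-1$, so their factors $\Gamma_{\chi,\lambda}$ equal $1$. The coordinate $v_5$ contributes $1/z$. Hence the coefficient of $q^\lambda$ in $z\II^{\mathrm{hom}}(0)$ is $[\Pi]$.

The group $H_4(X)$ has a basis consisting of $[\Pi]$ and the class of $\Pi'=\{v_1=v_4=0\}$. On the other hand, $H^2(X)$ is spanned by the hyperplane class, whose cap product with $[X]$ is $[\Pi]+[\Pi']$. So $[\Pi]$ is not the image of a cohomology class.
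\end{proof}

Here the test of Proposition \ref{test} fails only at the node. The same quadric, presented as the quotient of its affine cone by $\CC^*$, is convex, and Theorem \ref{main} applies to that presentation.

\end{document}
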